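\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,times}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newtheorem{urn}{Urn}

\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\newcommand\cL{\mathcal L}
\newcommand\Loop{\operatorname{Loop}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\dist{\operatorname{dist}}
\newcommand\dtv{d_{\mathrm{TV}}}
\newcommand\eps{\varepsilon}

\title[Seeds, looptrees and urn models]
{Seeds of preferential attachment trees, looptrees and urn models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bubeck, Mossel and R\'acz \cite{BMR} measured the influence of the seed of a
preferential attachment tree by the limiting total variation distance between
trees grown from two different seeds. Curien, Duquesne, Kortchemski and
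Manolescu \cite{CDKM} showed that the associated looptrees have a scaling limit,
and conjectured that this distance equals the total variation distance between
the two limits. We prove the conjecture, for every affine attachment rule. We
also express the distance by weighted counts of copies of the seeds in an
infinite tree, and we show that it tends to $1$ for two large independent uniform
seeds, answering a question in \cite{BMR}. The proofs compare two urn models, one
for the sizes of the branches and one for the degrees.
\end{abstract}

\maketitle

\section{Introduction}

A preferential attachment tree is grown from a finite tree $S$, called the
\emph{seed}, by adding vertices one at a time. Each new vertex is joined to an old
one, chosen with probability proportional to its degree or, more generally, to an
affine function of its degree. Let $T_n^S$ be the tree with $n$ vertices and let
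$[T_n^S]$ be its isomorphism class. Bubeck, Mossel and R\'acz \cite{BMR}
introduced the distance
\begin{equation}\label{d}
 d(S,S')=\lim_{n\to\infty}\dtv\bigl([T_n^S],[T_n^{S'}]\bigr),
\end{equation}
which says how well two seeds can be told apart from a large unlabelled tree.

It was shown in \cite{BMR} that $d(S,S')>0$ for seeds with at least three vertices
and different degree profiles. Curien, Duquesne, Kortchemski and Manolescu
\cite{CDKM} extended this to all non-isomorphic seeds with at least three
vertices. The same holds for uniform attachment, by Bubeck, Eldan, Mossel and
R\'acz \cite{BEMR}, and for affine attachment, by Marchand and Manolescu
\cite{MM}. These papers bound $d$ from below by means of particular statistics.
Among the open problems in \cite{BMR} are to describe $d$ combinatorially, to
decide when $d(S_k,S'_k)\to1$, and to decide whether this happens for two
independent uniformly random trees with $k$ vertices.

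The \emph{looptree} of a plane tree is obtained by replacing each vertex by a
cycle whose length is its degree, and letting the cycles of adjacent vertices
touch. It is proved in \cite{CDKM} that the looptree of $T_n^S$, rescaled by
$n^{-1/2}$, converges almost surely to a compact metric space $\cL^S$; for affine
attachment see S\'enizergues \cite{Sen}. The authors of \cite{CDKM} conjectured
that
\begin{equation}\label{conj}
 d(S,S')=\dtv\bigl(\cL^S,\cL^{S'}\bigr),
\end{equation}
where the limits are regarded as isometry classes of metric spaces. The inequality
$\ge$ follows from the convergence. The opposite inequality says that no
information on the seed is lost in the limit, although the limit carries neither
a root nor a measure, and all structures of bounded size have disappeared from
it. We are not aware of an earlier proof.

In this paper we prove \eqref{conj} for all affine attachment rules
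(Theorem~\ref{Tmain}). The approach comes from the work of Janson, Kuba and
Panholzer \cite{JKP}, who coded increasing trees by generalized Stirling
permutations and analysed the blocks of these with two kinds of urns. Nested
P\'olya urns give the sizes of the blocks, which are of order $n$, and a
triangular urn gives their number, which is a smaller power of $n$. We use both
urns at all vertices at once. The looptree is built from limits of the second
kind. The likelihood of a seed turns out to depend only on limits of the first
kind, and we show that the looptree determines them.

Along the way we find a formula for $d$ (Theorem~\ref{Tlike}), which leads to a
short proof of the positivity theorems above, also for random seeds
(Theorem~\ref{Tindep}). Finally, we answer the question on uniformly random seeds
affirmatively (Theorem~\ref{Tlarge}).

Throughout, $|t|$ is the number of vertices of a tree $t$, and
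$[n]=\{1,\dots,n\}$. Seeds have at least two vertices, and subtrees are connected
and non-empty. The attachment rule is fixed and is suppressed in the notation.

\section{Preliminaries}

\subsection{Increasing trees grown from a seed}
Fix $a\in[0,1)$, and give a vertex $v$ of a tree $t$ the weight
\[
 b_t(v)=1-2a+a\deg_t(v).
\]
If $|t|=n\ge2$, the weights are positive and their sum is $n-2a$. Let $T_2$ be the
edge $\{1,2\}$, and form $T_{n+1}$ by joining $n+1$ to a vertex $v$ of $T_n$ chosen
with probability $b_{T_n}(v)/(n-2a)$. Put $T=\bigcup_nT_n$.

For $a>0$ the weight is proportional to $\deg(v)+\delta$, where $\delta=1/a-2$
takes every value in $(-1,\infty)$. The model of \cite{BMR,CDKM} is $a=1/2$, and
$a=0$ is uniform attachment.

For a seed $S$ with $k$ vertices let
\[
 \rho(S)=\P(T_k\cong S)>0,\qquad \P_S=\P(\,\cdot\mid T_k\cong S).
\]
The tree $T_n^S$, $n\ge k$, is $T_n$ under $\P_S$. In particular, a statement that
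holds almost surely under $\P$ holds almost surely for every seed. The limit
\eqref{d} exists because $([T_n])$ is a Markov chain, so that the distance is
non-increasing in $n$.

\begin{example}\label{Estirling}
Let $a=1/r$ with an integer $r\ge2$. The depth-first walk of
\cite[Section 3.2]{JKP} codes the tree by a generalized Stirling permutation of
$\{1^{r-2},2^r,\dots,n^r\}$; for $r=2$ this is the coding in \cite{Jan}. Written
around a circle, the permutation has $rn-2$ gaps, of which $rb_{T_n}(v)$ belong to
$v$. The tree grows by insertion of $(n+1)^r$ in a uniformly random gap. The
descendants of a vertex occupy an arc, and its children correspond to the blocks
between consecutive copies of its label.
\end{example}

\subsection{Looptrees}
For every edge $e$ of $T$ and each endpoint $v$ of $e$, let $\theta(v,e)$ be a
uniformly random point of $\mathbb R/\mathbb Z$. These \emph{marks} are independent
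of each other and of $T$. They order the edges cyclically around each vertex, and
so make $T_n$ a plane tree. A new edge then enters a uniformly random corner of
the vertex it is attached to, and the seed has a uniformly random embedding. This
is the natural convention for \eqref{conj}, whose left side involves no embedding;
prescribed embeddings are treated in Remark~\ref{Rplane}.

The graph $\Loop(T_n)$ has the edges of $T_n$ as its vertices. For each $v$, the
edges at $v$ are joined into a cycle according to their cyclic order. We give
$\Loop(T_n)$ the graph distance.

\subsection{Histories}\label{SShist}
A \emph{history} of a finite tree $t$ is an ordering of its vertices in which each
vertex but the first is adjacent to an earlier one. Let $N(t)$ be the number of
histories. If $t$ is labelled by $[n]$ according to a history, then
\begin{equation}\label{prob}
 \P(T_n=t)=\frac{w(t)}{c_n},\qquad
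 w(t)=\prod_{v}\prod_{i=1}^{\deg_t(v)-1}(1-2a+ai),\qquad
 c_n=\prod_{j=2}^{n-1}(j-2a).
\end{equation}
Each labelled version of $t$ comes from $|\Aut t|$ histories, so
\begin{equation}\label{rho}
 \rho(S)=\frac{N(S)\,w(S)}{|\Aut S|\,c_{|S|}}.
\end{equation}

The probability \eqref{prob} does not depend on the history. Hence, given $[T_n]$,
the tree $T_n$ is labelled by a uniformly random history. This is the shape
exchangeability of Crane and Xu \cite{CX}; see also \cite{TCDM}. It remains true
given the unlabelled \emph{plane} tree, since each embedding has the conditional
probability $\prod_v1/(\deg_t(v)-1)!$.

The two components that remain when an edge $e$ is deleted are its \emph{sides}.
For a subtree $U$ of $t$ and an edge $e\notin U$, let $n(e,U)$ be the number of
vertices on the side of $e$ that does not contain $U$. By the hook length formula
for forests \cite[Section 5.1.4, Exercise 20]{Knuth}, a history of $U$ can be
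continued to a history of $t$ in
\begin{equation}\label{hook}
 \frac{(|t|-|U|)!}{\prod_{e\notin U}n(e,U)}
\end{equation}
ways, where the product is over edges of $t$.

\section{The masses of the branches}

The first urn is the one that gives the block sizes in \cite[Section 7]{JKP}.

\begin{urn}\label{U1}
Fix $m\ge2$ and condition on $T_m$. Give the vertices of $T_m$ distinct colours,
and let each later vertex inherit the colour of the vertex it is attached to. The
colour $v$ starts with total weight $b_{T_m}(v)$. At each step a colour is drawn
with probability proportional to its weight, and this weight increases by
$a+(1-a)=1$. By P\'olya's theorem, the proportions of the colours converge almost
surely to a Dirichlet vector with parameters $b_{T_m}(v)$, $v\in[m]$.
\end{urn}

Consequently, every side $A$ of an edge of $T$ has a \emph{mass}
\[
 p(A)=\lim_{n\to\infty}|A\cap[n]|/n\in(0,1).
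\]
We write $p(e,v)$ for the mass of the side of $e$ that does not contain $v$, and
similarly $p(e,U)$ for a subtree $U$ with $e\notin U$. Root $T$ at the vertex $1$.
For $j\ge2$, let $A_j$ consist of $j$ and its descendants, and put
$q_n(j)=|A_j\cap[n]|/n$ and $q(j)=p(A_j)$.

\begin{theorem}\label{Tmass}
Almost surely, all vertices of $T$ have infinite degree,
\begin{equation}\label{nodust}
 \sum_{e\ni v}p(e,v)=1\qquad\text{for every vertex $v$},
\end{equation}
and $\sup_nq_n(j)\to0$ as $j\to\infty$.
\end{theorem}

\begin{proof}
For $m\ge\max(v,2)$, the limiting proportion of the colour $v$ in Urn~\ref{U1} is
$1-\sum_{e\in T_m,\,e\ni v}p(e,v)$. It is positive, it is non-increasing in $m$,
and its mean is $\E b_{T_m}(v)/(m-2a)$. Since
$\E b_{T_{m+1}}(v)=(1+a/(m-2a))\E b_{T_m}(v)$, this mean is $O(m^{a-1})$. This
proves \eqref{nodust}, and also that the sum has infinitely many terms.

Taking $m=j$, we see that $q(j)$ has the distribution
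$\operatorname{Beta}(1-a,j-1-a)$ and is independent of $T_j$. Thus
\begin{equation}\label{q2}
 \sum_{j>k}\E q(j)^2=\sum_{j>k}\frac{(1-a)(2-a)}{(j-2a)(j+1-2a)}\le\frac2{k-1},
 \qquad k\ge2.
\end{equation}
The relative weight $(nq_n(j)-a)/(n-2a)$ of the colour $j$ is a martingale for
$n\ge j$. It converges to $q(j)$ and is at least $(1-a)q_n(j)$. Doob's inequality
and \eqref{q2} give $\E\sum_j\sup_nq_n(j)^2<\infty$, and the last assertion
follows.
\end{proof}

Summing \eqref{nodust} over the vertices of a finite subtree $U$, where each edge
of $U$ contributes $1$, we obtain
\begin{equation}\label{boundary}
 \sum_{e\in\partial U}p(e,U)=1.
\end{equation}
Here $\partial U$ is the set of edges with exactly one endpoint in $U$.

For a large seed the masses are nearly deterministic. The point is that, as in
Example~\ref{Estirling}, the depth-first walk turns sides into intervals.

\begin{theorem}\label{Tconc}
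Let $|S|=k\ge8$. With $\P_S$-probability at least $1-5k^{-1/3}$,
\begin{itemize}
\item[(i)] $\bigl|p(A)-|A\cap[k]|/k\bigr|\le7k^{-1/3}$ for every side $A$ of every
edge of $T_k$, and
\item[(ii)] $q(j)\le k^{-1/3}$ for every $j>k$.
\end{itemize}
\end{theorem}

\begin{proof}
Put $x=k^{-1/3}\le1/2$ and $B=k-2a\ge k/2$. Condition on $T_k$, and list its
vertices in depth-first order, with weights $b_1,\dots,b_k$. The limiting
proportions in Urn~\ref{U1} can be written $\gamma_i/\sum_l\gamma_l$, with
independent gamma variables $\gamma_i$ of mean and variance $b_i$. By Kolmogorov's
inequality, all partial sums of $\gamma_i-b_i$ are at most $xB$ in absolute value,
except on an event of probability at most $1/(x^2B)\le2x$.

For $2\le j\le k$, the set $A_j\cap[k]$ is an interval in the list. If it has $s$
elements, its weight is $s-a$. Outside the exceptional event we therefore have
\[
 \Bigl|q(j)-\frac{s-a}B\Bigr|\le\frac{3x}{1-x}\le6x,
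 \qquad\text{while}\qquad
 \Bigl|\frac{s-a}B-\frac sk\Bigr|\le\frac1k\le x.
\]
This gives (i). By \eqref{q2} and Markov's inequality, (ii) fails with conditional
probability at most $2/((k-1)x^2)\le3x$.
\end{proof}

\section{The likelihood of a seed}

\begin{definition}\label{Dlike}
Let $\pi$ be the probability vector on the vertices of $T$ satisfying
\begin{equation}\label{balance}
 \pi(u)\,p(e,u)=\pi(v)\,p(e,v)\qquad\text{for every edge $e=\{u,v\}$}.
\end{equation}
These equations determine $\pi$ up to a factor, and we show below that it can be
normalized. For a finite subtree $U$ of $T$ let
\[
 \omega(U)=\pi(v)\prod_{e\in U}p(e,v),
\]
where $v$ is a vertex of $U$; by \eqref{balance}, the choice of $v$ is immaterial.
For a seed $S$ let
\begin{equation}\label{Lambda}
 \Lambda_S=\frac{c_{|S|}}{w(S)}\sum_{\varphi}\omega(\varphi(S)),
\end{equation}
summed over all injective graph homomorphisms $\varphi:S\to T$.
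\end{definition}

Note that $\Lambda_S$ depends only on the tree $T$ and the masses of its sides, and
not on the labels. Note also that
\begin{equation}\label{step}
 \omega(U\cup e)=\omega(U)\,p(e,U),\qquad e\in\partial U.
\end{equation}

\begin{theorem}\label{Tlike}
Let $0\le a<1$. Almost surely $\pi$ exists, and for every seed $S$,
\begin{equation}\label{like}
 \Lambda_{n,S}:=\frac{\P\bigl(T_{|S|}\cong S\mid[T_n]\bigr)}{\rho(S)}
 \longrightarrow\Lambda_S\in\bigl(0,1/\rho(S)\bigr].
\end{equation}
Moreover, for any two seeds,
\begin{equation}\label{formula}
 d(S,S')=\tfrac12\,\E\,|\Lambda_S-\Lambda_{S'}|<1.
\end{equation}
\end{theorem}

\begin{remark}
The finite version of $\pi$ is the rumor centrality of Shah and Zaman \cite{SZ},
which underlies the work on root finding in \cite{BDL,CX,AFKLT}. Growing a subtree
with the probabilities $p(e,U)$ is a trickle-down process in the sense of Evans,
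Gr\"ubel and Wakolbinger \cite{EGW}, who studied rooted trees with known labels.
\end{remark}

\begin{proof}
Let $k=|S|$. By Section~\ref{SShist}, $\rho(S)\Lambda_{n,S}$ is the probability
that a uniformly random history of $T_n$ begins with a copy of $S$. By
\eqref{hook}, such a history starts at $v$ with probability proportional to
\[
 y_n(v)=\prod_{j}\frac{q_n(j)}{1-q_n(j)},
\]
where $j$ runs over the vertices other than $1$ on the path from $1$ to $v$. (Thus
$y_n(1)=1$, and $y_n(v)=0$ for $v>n$.) Once it has listed the vertices of a subtree
$U$, it continues along an edge $e\in\partial U$ with probability
$n(e,U)/(n-|U|)$.

We have $y_n(v)\to y(v)$, where $y$ is the same product formed with $q$, and $y$
solves \eqref{balance}. We claim that
\begin{equation}\label{sumy}
 \sum_vy_n(v)\longrightarrow\sum_vy(v)<\infty.
\end{equation}
By Theorem~\ref{Tmass}, for all but finitely many $j$ we have $q_n(j)\le1/3$ for
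all $n$. For each remaining $j$ we have $\sup_nq_n(j)<1$, because $q(j)<1$. Hence
there is a finite random $C$ such that
\[
 y_n(v)\le C\,2^{-g}q_n(v)
 \qquad\text{for all $n$ and all $v$ at depth $g\ge1$}.
\]
The sum of $q_n(v)$ over the vertices at depth $g$ is at most $1$, and the
corresponding sum of $q(v)$ equals $1$ by \eqref{nodust}. By Fatou's lemma, the
former converges to the latter. Thus the sum of the upper bounds converges to the
sum of their limits, and \eqref{sumy} follows by generalized dominated
convergence. In particular, $\pi=y/\sum_vy(v)$ exists.

Consider now a sequence $(v_1,\dots,v_k)$ that is a history of a subtree $U$ of
$T$. By \eqref{sumy} and \eqref{step}, the probability that a uniformly random
history of $T_n$ begins with this sequence tends to $\omega(U)$. By
\eqref{boundary}, these limits sum to $1$ over all such sequences. Scheff\'e's
lemma then gives convergence in $\ell^1$, so that
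\[
 \rho(S)\Lambda_{n,S}\longrightarrow N(S)\sum_{U\cong S}\omega(U)
 =\rho(S)\Lambda_S,
\]
where we used \eqref{rho}. The limit is at most $1$. It is positive because all
degrees are infinite, so that $T$ contains a copy of $S$.

Finally, $\Lambda_{n,S}$ is the density of the law of $[T_n^S]$ with respect to
that of $[T_n]$. The distance in \eqref{d} at time $n$ is therefore
$\frac12\E|\Lambda_{n,S}-\Lambda_{n,S'}|$, and bounded convergence yields the
formula in \eqref{formula}. Since $\E\Lambda_S=\E\Lambda_{S'}=1$, its value is
$1-\E\min(\Lambda_S,\Lambda_{S'})<1$.
\end{proof}

\begin{example}
Let $S$ be the star and $S'$ the path with four vertices. Put
\[
 X=\sum_v\pi(v)\sum_{\{e,e',e''\}}p(e,v)\,p(e',v)\,p(e'',v),
\]
with the inner sum over sets of three edges at $v$. Then $N(S)=12$ and
$\rho(S)\Lambda_S=12X=1-\rho(S')\Lambda_{S'}$. For $a=1/2$ both trees have
probability $1/2$, so $d(S,S')=\E|24X-1|$.
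\end{example}

\section{The lengths of the loops}

In this section and the next, $0<a<1$. The degrees are governed by a triangular
urn, like the number of blocks in \cite[Section 6]{JKP}.

\begin{urn}\label{U2}
Fix a vertex $v$. Let the white weight be $b_{T_n}(v)$, and let the black weight be
the total weight of the other vertices. If white is drawn, add $a$ to white and
$1-a$ to black. If black is drawn, add $1$ to black.
\end{urn}

To follow these urns for all $v$ simultaneously, we use the embedding in continuous
time of Athreya and Karlin \cite{AK}. Let $\xi_1,\xi_2,\dots$ be independent pure
birth processes that start at $0$ and jump from $i$ to $i+1$ at rate $1-a+ai$.
The vertices $1$ and $2$ are born, already joined, at time $\tau_1=\tau_2=0$. A
vertex $v$ born at time $\tau_v$ gets a new neighbour at each jump of
$s\mapsto\xi_v(s-\tau_v)$, and the vertices are numbered in order of birth. The
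jump chain is then $(T_n)$. The birth time of $v$, and the vertex it is attached
to, are functions of $\xi_1,\dots,\xi_{v-1}$.

The differences $\tau_{n+1}-\tau_n$, $n\ge2$, are independent and exponential with
rates $n-2a$. Their variances are summable, so almost surely
\begin{equation}\label{tau}
 e^{\tau_n}/n\longrightarrow Y\in(0,\infty).
\end{equation}
Further, $\xi_v+(1-a)/a$ is a Yule process with rate $a$. It is classical that
$e^{-as}(\xi_v(s)+(1-a)/a)$ is a martingale, bounded in every $L^r$, whose limit
$G_v$ has the gamma distribution with shape $(1-a)/a$. By Doob's inequality,
$K_v=\sup_se^{-as}(1+\xi_v(s))$ has finite moments of all orders. Since
$\deg_{T_n}(v)=1+\xi_v(\tau_n-\tau_v)$, we get
\begin{equation}\label{ell}
 \ell_v:=\lim_{n\to\infty}n^{-a}\deg_{T_n}(v)=Y^ae^{-a\tau_v}G_v\in(0,\infty).
\end{equation}

\begin{definition}
For each vertex $v$ of $T$, let $C_v$ be a circle of length $\ell_v$, parametrized
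by $\mathbb R/\mathbb Z$ at constant speed. For each edge $e=\{u,v\}$, identify the
point $\theta(u,e)$ of $C_u$ with the point $\theta(v,e)$ of $C_v$, and call the
resulting point $x_e$. Let $\cL$ be the completion of this space in the path
metric, and let $\cL^S$ be $\cL$ under $\P_S$. For a side $A$, let $\cL(A)$ be the
closure of $\bigcup_{v\in A}C_v$.
\end{definition}

\begin{theorem}\label{Tloops}
The following hold almost surely.
\begin{itemize}
\item[(i)] The space $\cL$ is compact, $n^{-a}\Loop(T_n)\to\cL$ in the
Gromov--Hausdorff sense, and the diameter of $\cL(A_j)$ tends to $0$ as
$j\to\infty$.
\item[(ii)] For every side $A$ of every edge of $T$,
\begin{equation}\label{count}
 \lim_{\eps\to0}\eps^{1/a}\,\#\{v\in A:\ell_v>\eps\}=p(A)\,\E G_1^{1/a}.
\end{equation}
\end{itemize}
\end{theorem}

\begin{remark}
The convergence in (i) is due to \cite{CDKM} for $a=1/2$, where the limit is
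normalized by a different constant, and to \cite{Sen} in general. We include a
proof because we need the description of the limit. Part (ii) reverses the
familiar relation between the number of blocks of a Poisson--Dirichlet partition
and its small frequencies \cite[Section 3.3]{Pit}: here the masses are recovered
from the numbers of blocks.
\end{remark}

\begin{proof}
(i) Let $g(v)$ be the distance from $v$ to $\{1,2\}$, and put
$H_v=K_ve^{-a\tau_v}$. We have
\[
 \E\int_0^\infty e^{-2s}\,d\xi_v(s)=\int_0^\infty e^{-2s}(1-a)e^{as}\,ds
 =\frac{1-a}{2-a}\le\frac12.
\]
As $\xi_v$ is independent of $(\tau_v,g(v))$, induction on $g$ gives
$\E\sum_{g(v)=g}e^{-2\tau_v}\le2^{1-g}$, and hence
\[
 \E\sum_{g(v)=g}H_v^{2/a}\le2^{1-g}\,\E K_1^{2/a}.
\]
By Jensen's inequality, $\sum_g\sup_{g(v)=g}H_v$ has finite mean. For each $g$ the
variables $H_v$ with $g(v)=g$ tend to $0$ as $v\to\infty$. Dominated convergence
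shows that
\[
 \eps_m:=\sup_n\Bigl(\frac{e^{\tau_n}}n\Bigr)^a\,
 \sum_{g\ge1}\ \sup_{g(v)=g,\ v>m}H_v\longrightarrow0
 \qquad\text{as }m\to\infty.
\]

Both $\ell_v$ and $n^{-a}\deg_{T_n}(v)$ are at most $\sup_n(e^{\tau_n}/n)^aH_v$. A
path in $T$ that leaves $T_m$ meets each generation at most once outside $T_m$.
Consequently, every point of $n^{-a}\Loop(T_n)$ is within distance $\eps_m$ of the
union of the cycles of the vertices $1,\dots,m$. The same holds in $\cL$, and the
diameter of $\cL(A_j)$ is at most $2\eps_{j-1}$ for $j\ge3$.

For fixed $m$, the union of the first $m$ rescaled cycles converges to
$C_1\cup\dots\cup C_m$. Indeed, their lengths converge by \eqref{ell}, and the
relative positions of the finitely many contact points converge to their marks by
the law of large numbers. Letting $m\to\infty$ proves (i).

(ii) Let $A$ be $A_j$ or its complement, for a fixed $j$, and let $v_1<v_2<\cdots$
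be its vertices. The event $\{v\in A\}$ is determined by $\xi_1,\dots,\xi_{v-1}$.
Hence the variables $G_i'=G_{v_i}$ are independent and distributed as $G_1$. Since
$v_i\sim i/p(A)$, it follows from \eqref{tau} and \eqref{ell} that
\begin{equation}\label{elli}
 \ell_{v_i}\sim p(A)^a\,G_i'\,i^{-a}\qquad\text{as }i\to\infty.
\end{equation}
The number $J(x)$ of indices $i$ with $G_i'i^{-a}>x^{-a}$ is a sum of independent
indicators. Its mean is $x\E G_1^{1/a}+O(1)$, and its variance is at most its mean.
Chebyshev's inequality along the squares, the Borel--Cantelli lemma and the
monotonicity of $J$ give $J(x)/x\to\E G_1^{1/a}$ almost surely.

By \eqref{elli}, for every $\eta\in(0,1)$ the count in \eqref{count} lies between
the two numbers $J\bigl((1\pm\eta)p(A)\eps^{-1/a}\bigr)$, up to an error that is
bounded in $\eps$. This proves \eqref{count}.
\end{proof}

\section{The looptree and the distance between two seeds}

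We can now prove the conjecture. Let $\mathbb K$ be the Polish space of isometry
classes of compact metric spaces, with the Gromov--Hausdorff distance.

\begin{theorem}\label{Tmain}
Let $0<a<1$. For every seed $S$ there is a Borel function $F_S$ on $\mathbb K$ such
that $\Lambda_S=F_S(\cL)$ almost surely, and $F_S$ is the density of the law of
$\cL^S$ with respect to the law of $\cL$. Consequently, for any two seeds,
\[
 d(S,S')=\dtv\bigl(\cL^S,\cL^{S'}\bigr).
\]
\end{theorem}

\begin{proof}
The processes $\xi_v$ and the marks are defined on a standard Borel space. Let
$\Omega_0$ be a Borel subset of probability one on which the conclusions of
Theorems~\ref{Tmass}, \ref{Tlike} and~\ref{Tloops} hold, and the marks at each
vertex are distinct.

We first show that on $\Omega_0$ the simple closed curves in $\cL$ are exactly the
circles $C_v$. Let $e$ be an edge with sides $A$ and $A'$. Then
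$\cL=\cL(A)\cup\cL(A')$, and
\[
 \dist(y,z)=\dist(y,x_e)+\dist(x_e,z),\qquad y\in\cL(A),\ z\in\cL(A').
\]
Hence these two closed sets meet only at $x_e$. A simple closed curve $\Gamma$
remains connected when a point is removed, so it lies in exactly one of them.
Direct $e$ towards the corresponding side.

Suppose that every vertex has an outgoing edge. Following such edges, we obtain an
infinite path, which eventually moves away from the vertex $1$. Then
$\Gamma\subseteq\cL(A_j)$ for arbitrarily large $j$, which is impossible by
Theorem~\ref{Tloops}(i). Thus there is a vertex $v$ with all its edges directed
towards it. Consider the union of $C_v$ and the sets $\cL(A)$, where $A$ runs over
the components of $T-v$. It is dense in $\cL$. It is also closed, since these sets
touch $C_v$ and their diameters tend to $0$. So it equals $\cL$. The curve $\Gamma$
meets each of these sets at most in its contact point with $C_v$. Therefore
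$\Gamma\subseteq C_v$, and so $\Gamma=C_v$.

Now take two outcomes in $\Omega_0$ whose spaces $\cL$ are isometric. By what we
have just shown, an isometry maps the circles of one bijectively to the circles of
the other, and it preserves their lengths. Since the marks at each vertex are
distinct, two circles meet precisely when their vertices are adjacent. The isometry
thus induces an isomorphism of the two trees $T$ that preserves the lengths
$\ell_v$. By \eqref{count}, this isomorphism preserves the mass of every side. By
Definition~\ref{Dlike}, the two outcomes have the same value of $\Lambda_S$.

It follows that for each rational $r$, the images in $\mathbb K$ of
$\Omega_0\cap\{\Lambda_S\le r\}$ and $\Omega_0\cap\{\Lambda_S>r\}$ under $\cL$ are
disjoint. They are analytic sets, and by Lusin's theorem
\cite[Theorem 14.7]{Kec} disjoint analytic sets are separated by a Borel set.
Hence $\Lambda_S$ is measurable with respect to $\cL$ on $\Omega_0$, which gives
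$F_S$.

It remains to identify $F_S$ as a density. By Section~\ref{SShist}, conditioning on
the unlabelled plane tree instead of $[T_n]$ does not change the probability in
\eqref{like}. Since the unlabelled plane tree determines the looptree, every
bounded continuous function $h$ on $\mathbb K$ satisfies
\[
 \E_S\,h\bigl(n^{-a}\Loop(T_n)\bigr)
 =\E\Bigl(h\bigl(n^{-a}\Loop(T_n)\bigr)\Lambda_{n,S}\Bigr).
\]
By Theorems~\ref{Tlike} and~\ref{Tloops}(i) and bounded convergence,
$\E h(\cL^S)=\E\bigl(h(\cL)F_S(\cL)\bigr)$. Thus $F_S$ is the density, and
\[
 \dtv\bigl(\cL^S,\cL^{S'}\bigr)=\tfrac12\E|F_S(\cL)-F_{S'}(\cL)|
 =\tfrac12\E|\Lambda_S-\Lambda_{S'}|=d(S,S')
\]
by \eqref{formula}.
\end{proof}

\begin{remark}\label{Rplane}
There is a version for seeds with prescribed embeddings. Call two plane trees
equivalent if some isomorphism between them preserves or reverses the cyclic order
at each vertex. Equivalent trees have isometric looptrees, and the growth rule
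respects the equivalence. Let $\rho(S)\Lambda_S$ now be the sum of $N(S)\omega(U)$
over the subtrees $U$ equivalent to the plane seed $S$, with $\rho(S)$ the
probability of its class. The proof of Theorem~\ref{Tlike} applies unchanged to
equivalence classes, apart from the formula \eqref{rho} for the constant. So does
the proof above, since an isometry of circles preserves or reverses the cyclic
order. Hence the total variation distance between the two limits is the limit of
the distances between the equivalence classes of the two discrete plane trees.
\end{remark}

\section{Random seeds of a given size}

We return to $0\le a<1$. If the seed is drawn from a distribution $\sigma$ on the
isomorphism classes of trees with $k$ vertices, the density $\Lambda_S$ is replaced
by $\sum_S\sigma(S)\Lambda_S$ in \eqref{formula} and in Theorem~\ref{Tmain}. The
next result shows that $\sigma$ can always be identified.

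\begin{theorem}\label{Tindep}
For every $k\ge3$, the random variables $\Lambda_S$, where $S$ runs over the
isomorphism classes of trees with $k$ vertices, are linearly independent. Hence two
different distributions of a seed with $k$ vertices are at positive distance and,
if $a>0$, they give different laws of the limiting looptree.
\end{theorem}

\begin{proof}
Suppose, on the contrary, that
\begin{equation}\label{relation}
 \sum_{|U|=k}\lambda([U])\,\omega(U)=0\qquad\text{almost surely},
\end{equation}
where the sum is over subtrees of $T$ and $\lambda$ is not identically zero. Among
the trees with $\lambda\ne0$, choose one, $S_0$, with the fewest non-leaf vertices.
Let $R$ be the subtree of $S_0$ formed by these vertices.

Fix positive numbers $x_v$, $v\in R$, with sum $1$. Let $S_N$ be obtained from $R$
by attaching $\lfloor Nx_v\rfloor$ leaves to each $v$. For large $N$ we can choose
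an outcome for which $T_{|S_N|}\cong S_N$, and for which \eqref{nodust},
\eqref{relation} and the conclusions of Theorem~\ref{Tconc} hold. Identify $R$ with
its copy in $T$. Along these outcomes, as $N\to\infty$:
\begin{itemize}
\item $\eta:=\sup_{e\in\partial R}p(e,R)$ tends to $0$;
\item the masses of the sides of the edges of $R$ have positive limits, so that the
ratios $\omega(\{v\})/\omega(R)$, $v\in R$, stay bounded;
\item the sum of $p(e,R)$ over the edges $e\in\partial R$ at $v$ tends to $x_v$.
\end{itemize}
We divide \eqref{relation} by $\omega(R)$ and take the limit.

Consider first the subtrees $U$ that contain an edge with no endpoint in $R$. Let
$e$ be such an edge. It is the last edge of a path $e_1,\dots,e_j=e$, with $j\ge2$,
that leaves $R$ at some vertex $v$. By \eqref{step}, applied from both ends of the
path,
\[
 \omega(e)=\omega(\{v\})\,p(e,R)\prod_{i<j}\frac{p(e_i,R)}{1-p(e_i,R)}
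 \le\omega(\{v\})\,p(e,R)\Bigl(\frac\eta{1-\eta}\Bigr)^{j-1}.
\]
For each $j$ the masses $p(e,R)$ sum to at most $1$. Moreover, \eqref{boundary} and
\eqref{step} imply that the sum of $\omega(U)$ over all $U\ni e$ with $k$ vertices
is at most $\omega(e)$. These subtrees therefore contribute $O(\eta)$ in total.

Every other $U$ consists of a subtree of $R$ together with some edges of
$\partial R$, so all its non-leaf vertices belong to $R$. If $\lambda([U])\ne0$,
the choice of $S_0$ forces $R\subseteq U$. For a vector $\mathbf j=(j_v)_{v\in R}$
of non-negative integers with sum $k-|R|$, let $R_{\mathbf j}$ be $R$ with $j_v$
leaves attached to each $v$. By \eqref{step}, the sum of $\omega(U)/\omega(R)$ over
the corresponding $U$ is a product over $v\in R$. Its factor at $v$ is the
elementary symmetric function of degree $j_v$ in the masses $p(e,R)$, for
$e\in\partial R$ at $v$. As $\eta\to0$, this factor tends to $x_v^{j_v}/j_v!$. We
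conclude that
\[
 \sum_{\mathbf j}\lambda([R_{\mathbf j}])\prod_{v\in R}\frac{x_v^{j_v}}{j_v!}=0.
\]
This homogeneous polynomial vanishes on the open simplex, so all its coefficients
are zero. But $S_0$ is one of the trees $R_{\mathbf j}$, a contradiction.
\end{proof}

\begin{corollary}\label{Cpos}
If $S$ and $S'$ are non-isomorphic and have at least three vertices, then
$0<d(S,S')<1$. If $a>0$, the laws of $\cL^S$ and $\cL^{S'}$ are different and
mutually absolutely continuous.
\end{corollary}

\begin{proof}
Say $|S|\le|S'|=k$, and regard $[T_k^S]$ as a random seed. If $|S|=k$, it differs
from $[S']$ by assumption. If $|S|<k$, it is not deterministic, because the last
vertex may be attached to a leaf or to a non-leaf. Now apply
Theorems~\ref{Tlike}, \ref{Tmain} and~\ref{Tindep}.
\end{proof}

\begin{remark}
The inequality $d(S,S')>0$ is the theorem of \cite{CDKM}, \cite{BEMR} and
\cite{MM} for $a=1/2$, $a=0$ and general $a$, respectively. Their proofs estimate
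moments of martingales indexed by decorated trees. Our choice of a minimal tree
$S_0$ is modelled on their choice of a minimal decorated tree.
\end{remark}

\section{The distance between large seeds}

It is shown in \cite{BMR}, for $a=1/2$, that a fixed seed and a large star are at
distance close to $1$. In fact any large tree can replace the star.

\begin{theorem}\label{Tlarge}
Let $0\le a<1$.
\begin{itemize}
\item[(i)] For every seed $S$, $\inf_{|R|=k}d(S,R)\to1$ as $k\to\infty$.
\item[(ii)] Let $R_k$ be a uniformly random tree on $[k]$. Then
$\E\,d(S,R_k)=1-O(k^{-1/6})$, uniformly over all seeds $S$ with $|S|\ge k$. In
particular, $\E\,d(R_k,R_k')\to1$ for two independent uniformly random trees.
\end{itemize}
\end{theorem}

\begin{proof}
For a finite tree $t$, let $\beta(t)$ be the maximum, over all edges, of the
proportion of vertices on the smaller side. By Theorem~\ref{Tmass}, almost surely
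\[
 \beta(T_n)\longrightarrow\beta:=\max_{j\ge2}\min\bigl(q(j),1-q(j)\bigr).
\]
Since $\beta(T_n)$ is a function of $[T_n]$, the distance $d(S,R)$ is at least the
total variation distance between the laws of $\beta$ under $\P_S$ and $\P_R$. By
Theorem~\ref{Tconc},
\begin{equation}\label{beta}
 \P_R\bigl(|\beta-\beta(R)|\le7k^{-1/3}\bigr)\ge1-5k^{-1/3}
 \qquad\text{if }|R|\ge k\ge8.
\end{equation}

(i) The variable $\beta$ equals one of the countably many beta distributed
variables $q(j)$ and $1-q(j)$. So its law has no atoms, under $\P$ and hence under
$\P_S$. The $\P_S$-probability of the event in \eqref{beta} therefore tends to $0$,
uniformly in $R$, and (i) follows.

(ii) By \eqref{beta}, $d(S,R_k)\ge1-10k^{-1/3}$ unless
$|\beta(R_k)-\beta(S)|\le14k^{-1/3}$. It thus suffices to show that, uniformly over
intervals $I$ of length $\eta$,
\begin{equation}\label{anti}
 \P\bigl(\beta(R_k)\in I\bigr)=O\bigl(\eta^{1/2}+k^{-1/2}\bigr).
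\end{equation}

The \emph{branches} at a vertex are the components left when it is deleted. Note
that $k\beta(R_k)$ is the size of the largest branch at a centroid. Put
$z_i=i^{i-1}e^{-i}/i!$, which is of order $i^{-3/2}$. Fix a vertex in a uniformly
random tree with $N$ labelled vertices. By Cayley's formula, the expected number of
ordered $r$-tuples of distinct branches at this vertex, with sizes $i_1,\dots,i_r$,
is
\begin{equation}\label{cayley}
 z_{i_1}\cdots z_{i_r}\,z_{N-i_1-\dots-i_r}/z_N.
\end{equation}
Given these branches, the rest of the tree is uniformly random.

Suppose that all branches at a given vertex of $R_k$ have size at most $k/4$. Then
the sum of $i_1i_2i_3$ over its ordered triples of distinct branches is at least
$(k-1)(3k/4-1)(k/2-1)$. By \eqref{cayley}, the expectation of this sum, restricted
to sizes at most $k/4$, is $O(k^{3/2})$. Markov's inequality and a union bound over
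the $k$ vertices give
\begin{equation}\label{quarter}
 \P\bigl(\beta(R_k)\le1/4\bigr)=O(k^{-1/2}).
\end{equation}

Next let $k/4<s\le k/2$ and $N=k-s$. If $k\beta(R_k)=s$, then some vertex has a
branch of size $s$, and its other branches have sizes at most $s$ and total size
$N-1$. Using \eqref{cayley} twice, and Markov's inequality,
\[
 \P\bigl(k\beta(R_k)=s\bigr)
 \le k\,\frac{z_sz_N}{z_k}\cdot\frac1{N-1}
 \sum_{i\le\min(s,N-1)}\frac{i\,z_iz_{N-i}}{z_N}
 =O(1)\sum_{i\le\min(s,N-1)}i^{-1/2}(N-i)^{-3/2}.
\]
The terms with $i\le N/2$ contribute $O(k^{-1})$. In the other terms
$N-i\ge\max(k-2s,1)$, so they contribute $O\bigl(k^{-1/2}(k-2s+1)^{-1/2}\bigr)$.
Summing over at most $\eta k+1$ values of $s$ and adding \eqref{quarter}, we obtain
\eqref{anti}.
\end{proof}

\begin{remark}
The limit law of the branches at the centroid is known, see Aldous \cite{Ald} and
Meir and Moon \cite{MeirMoon}; the direct estimate \eqref{anti} supplies the rate.
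\end{remark}

\begin{remark}
If the seeds $S_k$ have bounded size, then \eqref{formula} and
Theorem~\ref{Tlarge}(i) show that $d(S_k,S_k')\to1$ if and only if
$|S_k'|\to\infty$. When both sizes tend to infinity, \eqref{beta} gives a
sufficient condition, but we have not found a necessary and sufficient one in terms
of the two trees. That part of the problem in \cite{BMR} remains open.
\end{remark}

\end{document}
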